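\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\Fp}{\mathcal F_p}
\newcommand{\PP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}

\title[A short proof of the Schur $p$-property]
{A short proof of the Schur $p$-property for Lipschitz-free $p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albiac, Ansorena and C\'uth recently proved that $\mathcal F_p(M)$ has
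the Schur $p$-property whenever $M$ is a $q$-metric space and
$0<p<q\leq1$. We give a short elementary proof which handles all bases at
once and uses nothing about $\mathcal F_p(M)$ beyond the formula for its
$p$-norm. The same argument gives the strong Schur $p$-property, with a
constant determined by $p$ and $q$, whether or not $M$ is compact. For
$p<1$, this answers a question of Albiac, Ansorena, B\'ima and C\'uth.
\end{abstract}

\maketitle

\section{Introduction}

\noindent We work with real scalars and an exponent $0<p<1$. Following
\cite[Definition~2.2]{AABC}, we say that a $p$-Banach space has the
\emph{Schur $p$-property} when a sequence equivalent to the unit vector
basis of $\ell_p$ can be extracted from each of its infinite, bounded,
uniformly separated subsets. We call $(M,d)$ a \emph{$q$-metric space}
when $(M,d^q)$ is a metric space. Our aim is a simple proof of the main
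theorem of \cite{AAC}.

\begin{theoremintro}[Albiac, Ansorena and C\'uth]\label{thm:main}
If $0<p<q\leq1$, the Lipschitz-free $p$-space $\Fp(M)$ over any pointed
$q$-metric space $M$ has the Schur $p$-property.
\end{theoremintro}

The original proof has three stages. It first treats sets with Kalton's
property, which suffices for compact bases. It then treats bounded bases,
and reaches unbounded ones by a localization at infinity and an embedding
into $\ell_\infty(I)$. Every stage relies on the canonical embedding
theorem of Albiac and Ansorena \cite[Theorem~3.5]{AA}, whose proof uses
a reduction to trees, Nagata dimension, Whitney covers and Lipschitz
extensions into vector-valued $L_p$-spaces.

The proof below needs no distinction of cases on the set or on the base,
and it quotes no embedding or extension theorem. It leads directly to a
quantitative statement.

\begin{theoremintro}\label{thm:strong}
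For $0<p<q\leq1$, put
\[
 K_{p,q}=\left(\frac{96}{1-2^{p/q-1}}\right)^{1/p}.
\]
Suppose that $M$ is a pointed $q$-metric space, that $\eta>0$, and that
$W\subseteq\Fp(M)$ is infinite, bounded and $\eta$-separated. If
$0<c<\eta/(2^{1/p}K_{p,q})$, then there are distinct
$v_1,v_2,\ldots\in W$ such that
\[
 \Big\lVert\sum_k a_kv_k\Big\rVert^p\geq c^p\sum_k\abs{a_k}^p
\]
whenever only finitely many of the scalars $a_k$ are nonzero.
\end{theoremintro}

An upper $\ell_p$-estimate holds for any bounded sequence, by the
$p$-triangle inequality, so Theorem~\ref{thm:strong} contains
Theorem~\ref{thm:main}. Restricted to subsets of the unit sphere, its
conclusion is the \emph{$K_{p,q}$-strong Schur $p$-property} of
\cite[Definition~2.5]{AABC}. In \cite{AAC} the strong property is
obtained, with other constants, for compact bases and for subsets of
finite-dimensional normed spaces.

We keep the general plan of \cite{AAC}: choose vectors far from certain
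finite-dimensional subspaces, attach to each a \emph{detector} built from
a smaller distance on $M$, and make the off-diagonal terms small. As in
that paper, the detectors are summable because $d^p$ is a snowflake of
the metric $d^q$. Such a use of snowflakes goes back to Kalton's proof of
the Schur property for free spaces over H\"older metrics \cite{Kalton}.

The main change is in the detectors. In \cite[Section~4]{AAC} each of
them sees one band of scales, the same all over $M$, and the vectors must
therefore be localized beforehand. We let the band depend on the point.
Given finite sets $F_0\subseteq F_1\subseteq\cdots$, our $j$th detector
sees, near $x$, the scales between the distances from $x$ to $F_j$ and to
$F_{j-1}$. These bands are consecutive however the sets are placed, so
the sum of the detectors is controlled by a telescoping series. The
second change is that the canonical embedding theorem is replaced by a
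brief coin-tossing argument on a forest. The background of that argument
is described in Section~\ref{sec:retractions}.

Notation is fixed in Section~\ref{sec:preliminaries}. The two lemmas on
which the proof rests are in Sections~\ref{sec:retractions}
and~\ref{sec:detectors}, and Theorem~\ref{thm:strong} is deduced in
Section~\ref{sec:selection}. Two by-products appear in
Section~\ref{sec:applications}.

\section{Preliminaries}
\label{sec:preliminaries}

Let $(M,d,0)$ be a pointed $p$-metric space. This includes all pointed
$q$-metric spaces with $q\geq p$. A subset of $M$ is \emph{pointed} if it
contains $0$. Denote by $\PP(M)$ the vector space with basis
$(\delta(x))_{x\in M\setminus\{0\}}$, and put $\delta(0)=0$ and
$m(x,y)=\delta(x)-\delta(y)$. For a pointed set $F$, let $\PP(F)$ be the
linear span of $\delta(F)$.

A \emph{representation} of $\mu\in\PP(M)$ is an expression of $\mu$ as a
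finite sum $\sum_i a_i\,m(x_i,y_i)$. If $\sigma$ is a pseudometric on
$M$, the \emph{$\sigma$-cost} of this representation is
\[
 \sum_i\abs{a_i}^p\sigma(x_i,y_i).
\]
We write $N_\sigma(\mu)$ for the infimum of the $\sigma$-costs of all
representations of $\mu$. The space $\Fp(M)$ is the completion of
$\PP(M)$ under the $p$-norm given by
\begin{equation}\label{eq:norm}
 \norm{\mu}^p=N_{d^p}(\mu).
\end{equation}
This standard description \cite[Theorem~4.10]{AACD} may be taken as the
definition.

Concatenating and rescaling representations shows that $N=N_\sigma$
satisfies
\begin{equation}\label{eq:subadditive}
 N(\mu+\nu)\leq N(\mu)+N(\nu),\qquad N(a\mu)=\abs a^pN(\mu).
\end{equation}
The same two rules hold for $N=\dist(\cdot,Y)^p$, where $Y$ is a linear
subspace of $\Fp(M)$ and the distance is taken in the $p$-norm.

\section{Random retractions of forests}
\label{sec:retractions}

A cheap representation of a vector in $\PP(F)$ may use points outside
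$F$. We show that they can be removed at a bounded price. Up to the
constant, this is the finite form of \cite[Theorem~3.5]{AA}.

The first step of the proof, the reduction to forests, is due to C\'uth
and Raunig \cite[Section~2]{CR}. The second has several precedents.
Matou\v sek \cite{Matousek} extended Lipschitz maps from subsets of
trees, and Gupta \cite{Gupta} removed Steiner points from trees with
distortion $8$. Random retractions are a standard tool in extension
problems \cite{CKR,LN}, and the $L_p$-valued extensions of \cite{AA} can
be read in this way. Here we use a rule of a kind familiar from
randomized online algorithms, with one coin for each edge.

\begin{lemma}[Removal of auxiliary points]\label{lem:removal}
Let $\sigma$ be a pseudometric on $M$, let $F$ be a finite pointed subset
of $M$, and let $\mu\in\PP(F)$. If $\mu$ has a representation of
$\sigma$-cost $L$, then it has one of $\sigma$-cost at most $8L$ which
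uses only points of $F$.
\end{lemma}

\begin{proof}
Among the representations of cost at most $L$, choose one with the fewest
terms, say $\mu=\sum_i a_i\,m(x_i,y_i)$. Suppose that
$\sum_i c_i\,m(x_i,y_i)=0$ with some $c_i\neq0$. For every real $t$, the
coefficients $a_i+tc_i$ then give a representation of $\mu$. As a
function of $t$, its cost is nonnegative and concave on each of the
closed intervals and half-lines into which the points $-a_i/c_i$,
$c_i\neq0$, cut the line. The cost therefore attains its minimum at one
of these points. There a term drops out, contrary to our choice. So the
vectors $m(x_i,y_i)$ are linearly independent, and hence the pairs
$\{x_i,y_i\}$ are the edges of a forest.

For $x\in M$, let $\pi(x)$ be a $\sigma$-nearest point of $F$, with
$\pi(x)=x$ for $x\in F$. Choose a root in each component of the forest.
We construct a random map $R\colon M\to F$ which fixes $F$ pointwise and
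satisfies
\begin{equation}\label{eq:retraction}
 \EE\,\sigma(x,Rx)\leq3\sigma(x,F),\qquad
 \EE\,\sigma(Rx_i,Ry_i)\leq8\sigma(x_i,y_i)
\end{equation}
for all $x$ and $i$. At the roots and outside the forest, set $R=\pi$.
Now proceed away from the roots. Suppose that $Rx$ has been defined and
that $y$ is a child of $x$. With $h=\sigma(x,y)$ and $r=\sigma(y,F)$,
the first inequality in \eqref{eq:retraction} gives
\[
 \EE\,\sigma(y,Rx)\leq h+3\sigma(x,F)\leq3r+4h.
\]
Let $t=2h/(r+2h)$ if $r>0$, and $t=1$ if $r=0$. In both cases
$t(r+2h)=2h$ and $(1-t)(r+2h)=r$. Independently of all earlier choices,
put
\[
 Ry=\begin{cases}
  \pi(y)&\text{with probability }t,\\
  Rx&\text{with probability }1-t.
 \end{cases}
\]
If $y\in F$, then $t=1$ and $Ry=y$. Moreover,
\begin{align*}
 \EE\,\sigma(y,Ry)&\leq tr+(1-t)(3r+4h)=r+2(1-t)(r+2h)=3r,\\
 \EE\,\sigma(Rx,Ry)&=t\,\EE\,\sigma(Rx,\pi(y))\leq t(4r+4h)\leq8h.
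\end{align*}
This completes the construction.

For each of the finitely many outcomes, the linear map
$\delta(x)\mapsto\delta(Rx)$ fixes $\mu$, so
$\mu=\sum_i a_i\,m(Rx_i,Ry_i)$. By \eqref{eq:retraction} this
representation has expected cost at most $8L$. Some outcome therefore has
cost at most $8L$.
\end{proof}

\section{Telescoping detectors}
\label{sec:detectors}

In this section and the next, $p<q\leq1$ and $(M,d,0)$ is a pointed
$q$-metric space. Write
\[
 D=d^q,\qquad \alpha=p/q,\qquad \kappa=1-2^{\alpha-1}.
\]
Thus $D$ is a metric, $d^p=D^\alpha$, and $0<\kappa<1$.

Let $F_0\subseteq F_1\subseteq\cdots$ be arbitrary finite pointed subsets
of $M$, and put $r_j(x)=D(x,F_j)$. For $j\geq1$ and $u\in F_j$, consider
the truncated distance function
\[
 f_{j,u}(x)=\min\{D(x,u),\,r_{j-1}(u)/3\}^\alpha.
\]
These functions define pseudometrics on $M$ by
\[
 \sigma_j(x,y)=\max_{u\in F_j}\abs{f_{j,u}(x)-f_{j,u}(y)}.
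\]

\begin{lemma}[Telescoping estimate]\label{lem:telescoping}
For all $x,y\in M$,
\[
 \sum_{j=1}^\infty\sigma_j(x,y)\leq\frac2\kappa\,d(x,y)^p.
\]
\end{lemma}

\begin{proof}
Let $h=D(x,y)$ and $\varphi(t)=\alpha t^{\alpha-1}$ for $t>0$. For
$z\in M$, put
\[
 \Delta_j(z)=\int_0^h
 \bigl[\varphi(r_j(z)+t)-\varphi(r_{j-1}(z)+t)\bigr]\,dt.
\]
Since $\varphi$ decreases and $r_j\leq r_{j-1}$, the integrands are
nonnegative. Their sum telescopes, whence
\begin{equation}\label{eq:telescope}
 \sum_{j=1}^\infty\Delta_j(z)\leq\int_0^h\varphi(t)\,dt=d(x,y)^p.
\end{equation}
We claim that
\begin{equation}\label{eq:increment}
 \kappa\bigl(f_{j,u}(y)-f_{j,u}(x)\bigr)\leq\Delta_j(x)
 \qquad(j\geq1,\ u\in F_j).
\end{equation}
Put $s=D(x,u)$ and $b=r_{j-1}(u)/3$. If $s\geq b$, then
$f_{j,u}(x)=b^\alpha\geq f_{j,u}(y)$ and the claim is clear. If $s<b$,
then
\[
 r_j(x)\leq s,\qquad r_{j-1}(x)\geq3b-s\geq2b.
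\]
Let $\tau=\min\{h,b-s\}$. For $0<t<\tau$ we have
$r_{j-1}(x)+t\geq2b\geq2(s+t)$, so the integrand of $\Delta_j(x)$ is at
least $\varphi(s+t)-\varphi(2(s+t))=\kappa\varphi(s+t)$. Consequently,
\[
 \Delta_j(x)\geq\kappa\bigl((s+\tau)^\alpha-s^\alpha\bigr).
\]
As $f_{j,u}(x)=s^\alpha$ and
$f_{j,u}(y)\leq\min\{s+h,b\}^\alpha=(s+\tau)^\alpha$, the claim follows.

Applying \eqref{eq:increment} also with $x$ and $y$ interchanged, we get
$\kappa\sigma_j(x,y)\leq\Delta_j(x)+\Delta_j(y)$. It remains to sum over
$j$ and use \eqref{eq:telescope}.
\end{proof}

Our detectors are the functions $N_j=N_{\sigma_j}$ on $\PP(M)$.

\begin{proposition}[Detectors for a chain of finite sets]
\label{prop:detectors}
The functions $N_j$, $j\geq1$, satisfy:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $N_j(\mu)=0$ for $\mu\in\PP(F_{j-1})$;
\item $\dist(\mu,\PP(F_{j-1}))^p\leq48\,N_j(\mu)$ for $\mu\in\PP(F_j)$;
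\item $\sum_jN_j(\mu)\leq(2/\kappa)\norm\mu^p$ for $\mu\in\PP(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Each $f_{j,u}$ takes the constant value $(r_{j-1}(u)/3)^\alpha$ on
$F_{j-1}$. So a representation using only points of $F_{j-1}$ has
$\sigma_j$-cost zero.

(ii) Let $Y=\PP(F_{j-1})$ and let $u,v\in F_j$, labelled so that
$r_{j-1}(v)\leq r_{j-1}(u)$. We have $\norm{m(u,v)}^p\leq D(u,v)^\alpha$,
and $\dist(\delta(z),Y)^p\leq r_{j-1}(z)^\alpha$ for every $z\in M$.
Since $f_{j,u}(u)=0$, it follows that
\begin{align*}
 \dist(m(u,v),Y)^p
 &\leq\min\{D(u,v)^\alpha,\,2r_{j-1}(u)^\alpha\}\\
 &\leq6f_{j,u}(v)\leq6\sigma_j(u,v).
\end{align*}
By \eqref{eq:subadditive}, $\dist(\mu,Y)^p$ is at most six times the
$\sigma_j$-cost of any representation of $\mu$ which uses only points of
$F_j$. Now apply Lemma~\ref{lem:removal} with $\sigma=\sigma_j$ and
$F=F_j$.

(iii) For any representation $\mu=\sum_i a_i\,m(x_i,y_i)$,
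Lemma~\ref{lem:telescoping} gives
\[
 \sum_jN_j(\mu)\leq\sum_i\abs{a_i}^p\sum_j\sigma_j(x_i,y_i)
 \leq\frac2\kappa\sum_i\abs{a_i}^pd(x_i,y_i)^p.
\]
Take the infimum and use \eqref{eq:norm}.
\end{proof}

\section{Quantitative selection over arbitrary bases}
\label{sec:selection}

What remains is a gliding hump argument. It follows
\cite[Sections~3.1 and~4.3]{AAC}, and its second step is a simple case of
Rosenthal's disjointification lemma \cite{Rosenthal}. We give all the
details.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Put $\theta=\eta^p/2$. Since $K_{p,q}^p=96/\kappa$, the hypothesis on $c$
says that $c^p<\kappa\theta/96$. Fix $\varepsilon>0$ with
$c^p+2\varepsilon\leq\kappa\theta/96$.

\emph{Step 1: choice of the vectors.} If $Y$ is a finite-dimensional
subspace of $\Fp(M)$, only finitely many $w\in W$ satisfy
$\dist(w,Y)^p<\theta-\varepsilon$. Indeed, for each such $w$ pick
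$y_w\in Y$ with $\norm{w-y_w}^p<\theta-\varepsilon$. These vectors form a
bounded family in $Y$, and $\norm{y_w-y_{w'}}^p\geq2\varepsilon$ for
$w\neq w'$. By compactness the family is finite.

Starting from $F_0=\{0\}$ and using the density of $\PP(M)$, we can thus
choose inductively distinct vectors $w_j\in W$, finite sets
$F_j\supseteq F_{j-1}$ and vectors $\mu_j\in\PP(F_j)$ with
\[
 \dist(w_j,\PP(F_{j-1}))^p\geq\theta-\varepsilon,
 \qquad\norm{w_j-\mu_j}^p\leq\varepsilon.
\]
The sequence $(\mu_j)$ is bounded, and
$\dist(\mu_j,\PP(F_{j-1}))^p\geq\theta-2\varepsilon$. By
Proposition~\ref{prop:detectors}, the detectors of the chain $(F_j)$
satisfy
\begin{equation}\label{eq:triangular}
 N_j(\mu_j)\geq\frac\theta{48}-\varepsilon,\qquad
 N_j(\mu_k)=0\quad(k<j),
\end{equation}
and $B=\sup_k\sum_jN_j(\mu_k)$ is finite.

\emph{Step 2: passage to a subsequence.} Given an infinite set
$I\subseteq\NN$ and $t>0$, take a finite set $A\subseteq I$ with more
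than $B/t$ elements. For each $k$, some $j\in A$ has $N_j(\mu_k)<t$.
Hence there is $j\in A$ for which
\[
 I'=\{k\in I: k>j,\ N_j(\mu_k)<t\}
\]
is infinite. Start with $I=\NN$ and repeat this, using
$t=2^{-i}\varepsilon$ at the $i$th stage, calling the chosen index $n_i$,
and replacing $I$ by $I'$. We obtain $n_1<n_2<\cdots$ such that
\begin{equation}\label{eq:off-diagonal}
 N_{n_i}(\mu_{n_k})\leq2^{-i}\varepsilon\qquad(k\neq i).
\end{equation}
For $k>i$ this holds by construction, and for $k<i$ by
\eqref{eq:triangular}.

\emph{Step 3: the lower estimate.} Let $(a_k)$ be finitely supported. By
homogeneity we may assume that $\sum_k\abs{a_k}^p=1$. Put
$\mu=\sum_ka_k\mu_{n_k}$. By \eqref{eq:subadditive},
\eqref{eq:triangular} and \eqref{eq:off-diagonal},
\begin{align*}
 N_{n_i}(\mu)
 &\geq\abs{a_i}^pN_{n_i}(\mu_{n_i})
   -\sum_{k\neq i}\abs{a_k}^pN_{n_i}(\mu_{n_k})\\
 &\geq\Big(\frac\theta{48}-\varepsilon\Big)\abs{a_i}^p
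   -2^{-i}\varepsilon.
\end{align*}
Summing over $i\geq1$ and applying
Proposition~\ref{prop:detectors}(iii), we find that
\[
 \norm\mu^p\geq\frac\kappa2\Big(\frac\theta{48}-2\varepsilon\Big)
 \geq\frac{\kappa\theta}{96}-\varepsilon\geq c^p+\varepsilon.
\]
Finally, $\lVert\mu-\sum_ka_kw_{n_k}\rVert^p\leq\varepsilon$, and so
$\lVert\sum_ka_kw_{n_k}\rVert^p\geq c^p$. The vectors $v_k=w_{n_k}$ are as
required.
\end{proof}

The strict inequality $p<q$ served only to make $\kappa$ positive. It
cannot be dropped: the free $p$-space over $([0,1],\abs{\cdot}^{1/p})$ is
$L_p[0,1]$ by \cite[Theorem~4.13]{AACD}, and this space contains
$\ell_2$.

\section{Applications}
\label{sec:applications}

We refer to \cite[Section~7]{AAC} for the structural consequences of
Theorem~\ref{thm:main}, such as $\ell_p$-saturation and the dichotomy for
operators into $\Fp(M)$. Here we record only what the present proof adds.

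\subsection{The two Schur \texorpdfstring{$p$}{p}-properties}

It is asked in \cite[Section~6]{AABC} whether the free $p$-space over
some metric space has the Schur $p$-property without having the strong
one. For $p<1$ there is no such space.

\begin{corollary}
If $0<p<1$ and $M$ is any pointed metric space, then $\Fp(M)$ has the
$K_{p,1}$-strong Schur $p$-property.
\end{corollary}

\begin{proof}
Take $q=1$ in Theorem~\ref{thm:strong} and let $W$ lie in the unit
sphere.
\end{proof}

\subsection{The canonical embedding constant}

Lemma~\ref{lem:removal} also recovers \cite[Theorem~3.5]{AA}, with a
smaller constant.

\begin{corollary}
If $A$ is a pointed subset of a pointed $p$-metric space $M$, the
canonical map $\iota\colon\Fp(A)\to\Fp(M)$ satisfies
\[
 \norm{\iota\mu}\leq\norm\mu\leq8^{1/p}\norm{\iota\mu}
 \qquad(\mu\in\Fp(A)).
\]
\end{corollary}

\begin{proof}
By density we may assume that $\mu\in\PP(F)$ for a finite pointed set
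$F\subseteq A$. The first inequality follows from \eqref{eq:norm}, and
the second from Lemma~\ref{lem:removal} with $\sigma=d^p$.
\end{proof}

\end{document}
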